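\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{Generic $p$-Groups and the Lifting Problem for Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost all finite $p$-groups are determined by their group algebra over any field of characteristic $p$. This includes the prime $2$, for which the modular isomorphism problem is known to have a negative answer. The main tool is a method for moving an arbitrary group basis of $kG$ into a position where it is homogeneous for the grading by a quotient of $G$. As an application, for almost all $p$-groups $D$, a $p$-adic block with defect group $D$ is determined among all blocks, up to Morita equivalence, by its reduction modulo $p$.
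\end{abstract}

\section{Introduction}

Let $\OO$ be a complete discrete valuation ring of characteristic zero with algebraically closed residue field of characteristic $p$. To what extent is a block of a finite group over $\OO$ determined by its reduction? Eisele \cite{Eis} developed a way of transporting this question along derived equivalences, and applied it to blocks with dihedral defect groups. The general case is difficult already for local algebras. By Roggenkamp and Scott \cite{RS}, the ring $\OO G$ determines a finite $p$-group $G$. For such groups the question is therefore the modular isomorphism problem, which asks whether the group algebra in characteristic $p$ determines $G$.

Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic $2$-groups with isomorphic modular group algebras. Positive answers have been obtained one special family at a time; see \cite{Mar} for a survey and \cite{MS} for arbitrary fields. It has remained unclear which behaviour is typical. We show that it is the positive one, in every characteristic.

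Call a finite $p$-group $G$ \emph{determined} if $KG\cong KH$, for a field $K$ of characteristic $p$ and a group $H$, implies $G\cong H$. Following Helleloid and Martin \cite{HM}, let $\mathcal P(d,n)$ be the set of isomorphism classes of $p$-groups which are minimally generated by $d$ elements and have lower $p$-length at most $n$. We say that a property holds for \emph{almost all} $p$-groups if the proportion of groups in $\mathcal P(d,n)$ having it tends to $1$ in both of the following limits:
\begin{equation}\label{limits}
d\to\infty \text{ with } n\geq 2 \text{ fixed},\qquad n\to\infty \text{ with } d\geq 5 \text{ fixed}.
\end{equation}

\begin{thm}\label{A}
For every prime $p$, almost all finite $p$-groups are determined.
\end{thm}

\begin{thm}\label{B}
For every prime $p$, almost all finite $p$-groups $D$ have the following property. Let $\Lambda$ and $\Gamma$ be blocks of finite groups over $\OO$, where $\Lambda$ has defect group $D$. If their reductions are derived equivalent, then $\Lambda$ and $\Gamma$ are Morita equivalent and have isomorphic defect groups.
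\end{thm}

Both results come from a group-theoretic criterion, Theorem \ref{crit}, which needs no bound on the nilpotency class or the exponent. For the prime $2$ it also gives the following.

\begin{thm}\label{C}
A finite $2$-group $G$ is determined in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ has class two, and any two elements $g$ for which $[g,G]$ is cyclic commute.
\item[(ii)] $G$ has an abelian normal subgroup $A$ such that, for every $g\notin A$, the group $[g,A]$ contains a central four-subgroup of $G$ or a normal elementary abelian subgroup of $G$ of order $8$.
\end{enumerate}
\end{thm}

The groups of \cite{GMR} have an abelian subgroup $A$ of index $2$ with $[g,A]$ cyclic of order $4$ for all $g\notin A$. So cyclic subgroups do not suffice in (ii).

The closest earlier results are these. Sandling \cite{San} treated groups of class two with elementary abelian derived subgroup over $\F_p$, which covers $n=2$ over the prime field. R\"ohl \cite{Roe} treated quotients of a free group by a subgroup lying between two consecutive terms of its Jennings series. Tuzzolo \cite{Tuz} recently treated groups with short Jennings series, including those of odd exponent $p$ and class less than $p$. For $n\geq 3$ these results do not reach a typical member of $\mathcal P(d,n)$, which has class $n$ and exponent $p^n$.

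The idea of the proof is as follows. Refining a grading of $kG$ by a factor of order $p$ amounts to giving an operator $\chi$ with $\chi^p=\chi$. Given a second group basis $H$, we deform $\chi$ until it is diagonal in the basis $H$. This is a variant of Winter's toral switching \cite{Win}. If certain derivations are nilpotent and integrable, the deformed operator is conjugate to $\chi$ under $\Aut(kG)$ (Section 3). Section 4 gives a condition on conjugacy classes which ensures this. Repeating the step brings us down to an abelian normal subgroup, and there a logarithmic derivative recovers the group extension (Section 5). The counting is done in Section 6.

We do not decide the modular isomorphism problem for all groups of odd order. The method stops when there are non-commuting elements with very small conjugacy classes.

\section{Foundations and Notation}

\begin{notation}
Throughout, $G$ is a finite $p$-group, $k=\overline{\F}_p$, $B=kG$, and $I$ is the radical of $B$. We write $I(E)$ for the augmentation ideal of the group algebra of a subgroup $E$, and $kX$ for the span of a subset $X\subseteq G$. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $g^G$ is the class of $g$. A \emph{group basis} of an algebra is a subgroup of its unit group which is a vector space basis.
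\end{notation}

\begin{remark}\label{field}
The existence of an isomorphism $KG\cong KH$ is the solvability in $K$ of a system of polynomial equations over $\F_p$. By the Nullstellensatz it implies $kG\cong kH$. Hence $G$ is determined as soon as all group bases of $B$ are isomorphic to $G$.
\end{remark}

\begin{defi}
For $N\trianglelefteq G$, the spaces $k(Nx)$ form a grading of $B$ by $G/N$. We call them the \emph{$N$-components}. A group basis $H$ is \emph{$N$-homogeneous} if each of its elements lies in an $N$-component. In that case the degree map $H\to G/N$ is an epimorphism, and the $N$-components are the spans of the cosets of its kernel $H\cap kN$.
\end{defi}

\begin{remark}
Let $G$ act on $B$ by conjugation. The formula $\delta(x)=f(x)x$ for $x\in G$ identifies derivations $\delta$ of $B$ with cocycles $f\in Z^1(G,B)$. Inner derivations correspond to coboundaries. The derivations preserving all $N$-components correspond to $Z^1(G,kN)$, which is the direct sum of the spaces $Z^1(G,k(g^G))$ over the classes contained in $N$.
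\end{remark}

\begin{remark}
In an associative algebra of characteristic $p$ one has
\[
(\ad x)^p=\ad(x^p),\qquad (\ad x)^{p-1}y=\sum_{i=0}^{p-1}x^iyx^{p-1-i}.
\]
By Jacobson's formula, $(x+y)^p-x^p-y^p$ is a linear combination of iterated commutators in $x$ and $y$ of length $p$. We call $x$ \emph{toral} if $x^p=x$. Then $\ad x$ is diagonalizable, and $(\ad x)^{p-1}$ is the projection onto the sum of its eigenspaces for non-zero eigenvalues.
\end{remark}

\begin{thm}[Jennings \cite{Jen}]\label{jen}
Let $M$ be a finite $p$-group and $D_n=\prod_{ip^j\geq n}\gamma_i(M)^{p^j}$. For each $n$ choose elements of $D_n$ lifting a basis of $D_n/D_{n+1}$, and give them weight $n$. List all these elements in any order as $y_1,\dots,y_s$. Then the monomials $\prod_i(y_i-1)^{a_i}$ with $0\leq a_i<p$ form a basis of $kM$, and those of total weight at least $n$ span $I(M)^n$.
\end{thm}

\section{Switching Gradings}

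For $N\trianglelefteq G$ let $\mathcal G_N$ be the group of algebra automorphisms of $B$ which preserve every $N$-component. We regard it as a \emph{reduced} closed subgroup of $\GL(B)$. Its Lie algebra is a restricted subalgebra of $\End_k(B)$. It consists of derivations preserving the $N$-components, but need not contain all of them.

\begin{defi}
An element $g\in G$ is \emph{rigid} if every derivation $\delta$ with cocycle in $Z^1(G,k(g^G))$ satisfies $\delta(B)\subseteq I^2$ and lies in $\Lie\mathcal G_N$ for every normal subgroup $N$ containing $g$.
\end{defi}

\begin{defi}
Let $B=\bigoplus_{q\in Q}B_q$ be a grading by a group $Q$. A \emph{twisted derivation} for this grading is a linear map $x$ preserving every $B_q$, for which there is a function $c:Q\times Q\to k$, its \emph{twist}, with
\[
x(ab)=x(a)b+a\,x(b)+c(q,q')\,ab\qquad(a\in B_q,\ b\in B_{q'}).
\]
\end{defi}

\begin{lemma}\label{comm}
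The commutator of two twisted derivations for the same grading is a derivation.
\end{lemma}
\begin{proof}
Let $\mu$ be the multiplication map. The definition says $x\mu=\mu(x\otimes1+1\otimes x+C)$, where $C$ is scalar on each $B_q\otimes B_{q'}$. Such an operator $C$ commutes with every operator preserving these spaces. Hence $[x,y]\mu=\mu([x,y]\otimes 1+1\otimes[x,y])$.
\end{proof}

Let $N'<N$ be normal subgroups of $G$ with $|N:N'|=p$, so that $N/N'$ is central in $G/N'$. Choose a homomorphism $\lambda:N\to\F_p$ with kernel $N'$. Extend it to $G$ by $\lambda(nt)=\lambda(n)$, for $t$ in a transversal of $N$ containing $1$. Define
\begin{equation}\label{chi}
\chi\in\End_k(B),\qquad \chi(x)=\lambda(x)x\quad(x\in G).
\end{equation}
The number $\lambda(xy)-\lambda(x)-\lambda(y)$ depends only on $Nx$ and $Ny$. So $\chi$ is a toral twisted derivation for the grading by $G/N$. Its eigenspaces in the $N$-components are the $N'$-components.

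Up to the end of the proof of Proposition \ref{step}, assume that all elements of $N\setminus N'$ are rigid. Put $\mathcal G=\mathcal G_N$, and let $\fg=Z^1(G,kN)$ be the Lie algebra of all derivations preserving the $N$-components. On $Z^1(G,k(N'n))$ the operator $\ad\chi$ is the scalar $\lambda(n)$. Thus $\fg$ is the direct sum of the centralizer $\mathfrak c$ of $\chi$ and
\[
\fm:=[\chi,\fg]=Z^1(G,k(N\setminus N')).
\]
Let $\fn$ be the restricted Lie subalgebra of $\fg$ generated by $\fm$.

\begin{lemma}\label{nil}
The algebra $\fn$ lies in $\Lie\mathcal G$ and consists of nilpotent operators. It is an ideal of $\fg$, and $[y,\fg]\subseteq\fn$ for all $y\in\chi+\fn$.
\end{lemma}
\begin{proof}
The elements $\delta\in\Lie\mathcal G$ with $\delta(B)\subseteq I^2$ form a restricted subalgebra. It contains $\fm$ by rigidity, and hence contains $\fn$. Any such $\delta$ maps $I^j$ into $I^{j+1}$, so it is nilpotent.

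An element $x\in\mathfrak c$ normalizes $\fm$. The set of $y\in\fn$ with $[x,y]\in\fn$ is a restricted subalgebra, because $[x,y^p]=(\ad y)^{p-1}[x,y]$. So $x$ normalizes $\fn$, and $\fn$ is an ideal of $\fg=\mathfrak c\oplus\fm$. The last claim follows, since $[\chi,\fg]=\fm$.
\end{proof}

\begin{lemma}\label{orbit}
If $y\in\chi+\fn$, then $y^{|G|}$ is toral and lies in $\chi+\fn$. All toral elements of $\chi+\fn$ are conjugate to $\chi$ under $\mathcal G$.
\end{lemma}
\begin{proof}
By Jacobson's formula, $\chi+\fn$ is closed under taking $p$-th powers. In particular $y^p-y$ lies in $\fn$ and is nilpotent. As $|G|=\dim B$ is a power of $p$, we get
\[
(y^{|G|})^p-y^{|G|}=(y^p-y)^{|G|}=0.
\]
This proves the first claim. It also shows that the set $\mathcal T_0$ of toral elements of $\chi+\fn$ is the image of an affine space under a morphism. Hence $\mathcal T_0$ is irreducible.

The affine space $\chi+\fg$ consists of all twisted derivations with the same twist as $\chi$. So $\mathcal G$ acts by conjugation on it, and on the closed subvariety $\mathcal T$ of its toral elements. Let $y\in\mathcal T_0$. Differentiating $y^p=y$ gives
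\[
T_y\mathcal T\subseteq\{\delta\in\fg\mid(\ad y)^{p-1}\delta=\delta\}=[y,\fg].
\]
Since $\ad y$ is diagonalizable, Lemma \ref{nil} gives
\[
[y,\fg]=[y,[y,\fg]]\subseteq[y,\fn]\subseteq[y,\Lie\mathcal G].
\]
The right hand side is tangent to the orbit $\mathcal Gy$. This orbit is thus a smooth locally closed subvariety of $\mathcal T$ of dimension $\dim T_y\mathcal T$, and so it is open in $\mathcal T$. The orbits therefore partition the irreducible set $\mathcal T_0$ into open subsets, and there can be only one.
\end{proof}

\begin{prop}\label{step}
If $H$ is an $N$-homogeneous group basis of $B$, then $\alpha(H)$ is $N'$-homogeneous for some $\alpha\in\mathcal G$.
\end{prop}
\begin{proof}
Choose normal subgroups $H\cap kN=L_0>L_1>\dots>L_s=1$ of $H$ with factors of order $p$. The spans of the cosets of $L_i$ in $H$ form a grading of $B$, whose components we call $L_i$-components. We construct toral elements $\chi_i\in\chi+\fn$ such that $\chi_i$ preserves all $L_i$-components. We start with $\chi_0=\chi$.

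Suppose that $\chi_i$ is given. It is a twisted derivation for the grading by $H/L_i$. So is the toral operator $\varphi$ attached to $H$ and $L_{i+1}<L_i$ by the recipe \eqref{chi}. Let $\fg_i\subseteq\fg$ be the Lie algebra of derivations preserving the $L_i$-components. By Lemma \ref{comm}, both $\chi_i$ and $\varphi$ normalize $\fg_i$, and $[\chi_i,\varphi]\in\fg_i$. Put $\fm_i=[\chi_i,\fg_i]$, and let $\fn_i$ be the ideal of $\fg_i$ generated by $\fm_i$. Then $\fn_i\subseteq\fn$ by Lemma \ref{nil}.

Write $\varphi=\varphi_0+\varphi'$ with $\varphi'=(\ad\chi_i)^{p-1}\varphi$. Then $\varphi_0$ commutes with $\chi_i$. The element $\varphi'$ lies in $\fg_i$ and is fixed by $(\ad\chi_i)^{p-1}$, so it lies in $\fm_i$. It follows that $\varphi_0$ normalizes $\fg_i$ and $\fm_i$, and hence $\fn_i$. So $\varphi$ normalizes $\fn_i$ as well. Since $[\varphi,\chi_i]=[\varphi',\chi_i]\in\fn_i$, we obtain
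\[
y:=\chi_i-(\ad\varphi)^{p-1}\chi_i\ \in\ \chi_i+\fn_i\ \subseteq\ \chi+\fn .
\]
The operator $y$ preserves the $L_i$-components and commutes with $\varphi$. It therefore preserves the $L_{i+1}$-components. By Lemma \ref{orbit} we may take $\chi_{i+1}=y^{|G|}$.

Every element of $H$ is an eigenvector of $\chi_s$. By Lemma \ref{orbit} there is $\alpha\in\mathcal G$ with $\alpha\chi_s\alpha^{-1}=\chi$. Each element of $\alpha(H)$ is then an eigenvector of $\chi$ lying in an $N$-component.
\end{proof}

\begin{thm}\label{homog}
Let $A\trianglelefteq G$ be such that all elements of $G\setminus A$ are rigid. Then every group basis of $B$ is mapped to an $A$-homogeneous one by some automorphism of $B$.
\end{thm}
\begin{proof}
Apply Proposition \ref{step} along a chain of normal subgroups from $G$ down to $A$ with factors of order $p$.
\end{proof}

\section{Integrating Derivations}

In this section we show that an element is rigid if its conjugacy class contains a coset of a large enough elementary abelian normal subgroup. If $A\trianglelefteq G$ is abelian, then $a\mapsto[g,a]$ is an endomorphism of $A$ with image $[g,A]$.

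\begin{defi}\label{thick}
An element $g\in G$ is \emph{thick} if there are an elementary abelian normal subgroup $E$ of $G$, of rank $r$, and an integer $m\geq p$ satisfying the following two conditions.
\begin{enumerate}
\item[(1)] One of the following holds:
\begin{enumerate}
\item[(a)] $E\subseteq[g,A]$ for some abelian normal subgroup $A$ of $G$;
\item[(b)] $E$ is central, $gE\subseteq g^G$, and $G$ has class at most $m$.
\end{enumerate}
\item[(2)] Either $r(p-1)^2\geq pm-1$, or $p=m=r=2$ and $E$ is central.
\end{enumerate}
\end{defi}

For $m=p$ the inequality means $r\geq2$ if $p$ is odd, and $r\geq 3$ if $p=2$. For the rest of this section fix $g$, $E$, $r$ and $m$ as in the definition, and put
\[
\fe=I(E)B,\qquad \ell=r(p-1)+1,\qquad t=\ell-m .
\]
Then $t\geq1$. In both cases $gE\subseteq g^G$, so $E\leq[G,G]$ and $\fe\subseteq I^2$. Since $kE$ is a truncated polynomial ring, $\fe^\ell=0$, and the annihilator of $I(E)^m$ in $kE$ is $I(E)^t$.

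\begin{lemma}\label{deep}
Every cocycle in $Z^1(G,k(g^G))$ is cohomologous to one with values in $\fe^t\cap k(g^G)$.
\end{lemma}
\begin{proof}
Let $C=C_G(g)$, and let $M$ be the stabilizer of the coset $gE$ under conjugation. The module $k(g^G)$ is induced from the $M$-module $k(gE)$. The submodule $gI(E)^t$ induces to a submodule of $\fe^t$. By Shapiro's lemma it suffices to show that
\[
H^1(M,gI(E)^t)\longrightarrow H^1(M,k(gE))
\]
is surjective.

Use the bijection $Cy\mapsto g^y$ to identify $k(gE)$ with the space of functions on $C\backslash M$. Then $H^1(M,k(gE))\cong\Hom(C,k)$. The class belonging to $\theta\in\Hom(C,k)$ is represented by
\[
f(x)(Cy)=\Psi(yx)-\Psi(y),
\]
where $\Psi:M\to k$ is any function with $\Psi(cy)=\theta(c)+\Psi(y)$ for $c\in C$, $y\in M$. We may assume that $\theta$ has values in $\F_p$. We need to choose $\Psi$ so that $I(E)^m$ annihilates $f(x)$ for all $x$. As $gI(E)^t$ is an $M$-submodule, it is enough to check this on generators of $M$.

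\emph{Case (a).} Let $A_1=\{a\in A\mid[g,a]\in E\}$ and $A_0=A\cap C$. Then $C$ normalizes $A_1$, we have $M=CA_1$, and $a\mapsto[g,a]$ induces an isomorphism $A_1/A_0\cong E$. Extend the homomorphism $p\theta:A_0\to\Z/p^2$ to a homomorphism $\psi:A_1\to\Z/p^2$. This is possible because an extension with values in $\mathbb Q/\Z$ exists and $A_1^p\leq A_0$. Define $\eta:\Z/p^2\to\F_p$ by $\eta(u+pv)=v$ for $0\leq u<p$. Then
\[
\Psi(ca)=\theta(c)+\eta(\psi(a))\qquad(c\in C,\ a\in A_1)
\]
is well defined.

If $x\in A_1$, then $f(x)(Ca)=\eta(\psi(a)+\psi(x))-\eta(\psi(a))$. This depends only on $\psi(a)$ modulo $p$, which is a linear form on $E$. Hence $I(E)^p$ annihilates $f(x)$.

If $x\in C$, then $a\mapsto\psi(a^x)-\psi(a)$ is a homomorphism vanishing on $A_0$. It therefore equals $p\nu$ for a linear form $\nu$ on $E$. We get $f(x)(Ca)=\theta(x)+\nu(a)$, which is annihilated by $I(E)^2$.

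\emph{Case (b).} Now $y\mapsto[g,y]$ is an epimorphism $M\to E$ with kernel $C$. Put $\bar M=M/C^p[C,C]$, and let $\bar C$ be the image of $C$. Both $\bar C$ and $\bar M/\bar C$ are elementary abelian. So $\gamma_2(\bar M)^p=\bar M^{p^2}=1$. As $\gamma_{m+1}(\bar M)=1$ and $m\geq p$, the series of Theorem \ref{jen} for $\bar M$ satisfies $D_{m+1}=1$ and $D_2\leq\bar C$.

We may thus choose the elements in that theorem as $c_1,\dots,c_s,x_1,\dots,x_r$, where the $c_i$ form a basis of $\bar C$. Let $\Psi$ be the linear form on $k\bar M$ which sends $c_i-1$ to $\theta(c_i)$ and all other basis monomials to $0$. Then $\Psi(cx_1^{b_1}\cdots x_r^{b_r})=\theta(c)$ for $c\in\bar C$ and $0\leq b_j<p$, so $\Psi$ is of the required kind.

All $c_i$ have weight at most $m$, so $\Psi$ vanishes on $I(\bar M)^{m+1}$. In particular $\Psi(yu(x-1))=0$ for all $x,y\in\bar M$ and $u\in I(\bar M)^m$. This says that $I(E)^m$ annihilates $f(x)$.
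\end{proof}

\begin{prop}\label{rigid}
Thick elements are rigid.
\end{prop}
\begin{proof}
Let $N$ be a normal subgroup containing $g$; it also contains $E$. For $u\in k(g^G)$, the inner derivation $\ad u$ maps $B$ into $I^2$. It is tangent to the curve in $\mathcal G_N$ given by conjugation with $1+su$, for $s$ near $0$.

By Lemma \ref{deep} it remains to treat a derivation $\delta$ with cocycle in $Z^1(G,k(g^G))$ and $\delta(B)\subseteq\fe^t\subseteq I^2$. We exhibit a curve $\sigma_s$ in $\mathcal G_N$ with $\sigma_0=1$ and tangent vector $\delta$.

Suppose first that $r(p-1)^2\geq pm-1$. This is equivalent to $p(t-1)+2\geq\ell$. The Leibniz rule gives $\delta(\fe^j)\subseteq\fe^{j+t-1}$ for $j\geq 1$, and hence $\delta^i(B)\subseteq\fe^{i(t-1)+1}$ for $i\geq1$. Therefore $\delta^i(a)\delta^j(b)=0$ whenever $i,j\geq1$ and $i+j\geq p$. It follows that
\[
\sigma_s=\sum_{i=0}^{p-1}\frac{s^i\delta^i}{i!}
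\]
is multiplicative. It is unipotent and preserves the $N$-components.

Now suppose that $p=m=r=2$ and that $E=\langle e_1,e_2\rangle$ is central. Put $z_i=e_i-1$ and $\bar B=B/\fe$. Then
\[
\fe/\fe^2=z_1\bar B\oplus z_2\bar B,\qquad \fe^2=z_1z_2B\cong\bar B,\qquad\fe^3=0 .
\]
The value of a cocycle at a central element is $G$-invariant. So $\delta(e_i)e_i^{-1}$ is a multiple of the class sum of $g$. This lies in $\fe^2$, since $g^G$ is a union of cosets of $E$. Hence $\delta(\fe)\subseteq\fe^2$, and $\delta$ induces a derivation $\bar B\to\fe/\fe^2$. Write it as $z_1\delta_1+z_2\delta_2$ with derivations $\delta_1,\delta_2$ of $\bar B$, and put $\kappa(b)=z_1z_2\,\delta_1\delta_2(\bar b)$. Since $z_i^2=0$, we have
\[
\kappa(ab)-\kappa(a)b-a\kappa(b)=z_1z_2\bigl(\delta_1(\bar a)\delta_2(\bar b)+\delta_2(\bar a)\delta_1(\bar b)\bigr)=\delta(a)\delta(b).
\]
Together with $\fe^3=0$, this shows that $\sigma_s=1+s\delta+s^2\kappa$ is multiplicative. It induces the identity on $I/I^2$, so it is an automorphism. It preserves the $N$-components because $E\leq N$.
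\end{proof}

\section{Extensions of Abelian Groups}

It remains to show that an $A$-homogeneous group basis is isomorphic to $G$ when $A$ is abelian. In this section $\F$ is a finite field of characteristic $p$, and $W$ is its ring of Witt vectors. We first construct a canonical projection from the unit group of $\F A$.

\begin{lemma}\label{retract}
For a finite abelian $p$-group $A$ there is an $\Aut(A)$-equivariant homomorphism $\pi:(\F A)^\times\to W\otimes_\Z A$ with the following properties.
\begin{enumerate}
\item[(i)] $\pi(a)=1\otimes a$ for all $a\in A$.
\item[(ii)] Let $S\leq A$ be elementary abelian with basis $s_1,\dots,s_n$. If $u\in\F S$ and $u\equiv1+\sum\lambda_i(s_i-1)$ modulo $I(S)^2$, then $\pi(u)=\sum\lambda_i^p\otimes s_i$ in $\F\otimes S=W\otimes S\subseteq W\otimes A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\partial:WA\to WA\otimes_\Z A$ be the $W$-linear derivation with $\partial a=a\otimes a$. Let $\tau:WA\otimes A\to W\otimes A$ take the coefficient of $1\in A$ in the first factor. Then $\tau\partial=0$. For a unit $u$ with lift $\tilde u\in WA$ put
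\[
\pi(u)=\tau(\tilde u^{-1}\partial\tilde u).
\]
The logarithmic derivative turns products into sums. Two lifts differ by a factor $1+py$, and
\[
(1+py)^{-1}\partial(1+py)=\sum_{j\geq1}(-1)^{j-1}\frac{p^j}{j}\,\partial(y^j)
\]
is a finite sum which is annihilated by $\tau$. So $\pi$ is a well-defined homomorphism. Equivariance and (i) are clear.

For (ii) we may lift $u$ to $WS$ and compute modulo $p$. Write $\partial=\sum\partial_i\otimes s_i$ on $\F S$, and put $w_i=u^{-1}\partial_iu$. The derivation $\partial_i$ is toral, and hence so is the operator $u^{-1}\circ\partial_i\circ u=\partial_i+w_i$. Jacobson's formula gives $w_i=w_i^p+\partial_i^{p-1}(w_i)$. Here $w_i^p$ is the scalar $\lambda_i^p$, and the coefficient of $1$ in $\partial_i^{p-1}(w_i)$ is zero.
\end{proof}

The next proof uses Lov\'asz's cancellation argument \cite{Lov}. For cancellation in the modular isomorphism problem see also \cite{Sak}.

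\begin{lemma}\label{module}
Let a finite group $Q$ act on a commutative $\F$-algebra $R$. Let $A$ and $A'$ be $Q$-stable group bases of $R$ which are finite $p$-groups. Then $A\cong A'$ as $\Z Q$-modules.
\end{lemma}
\begin{proof}
We use induction on $|A|$, and may assume $A\neq1$. Let $\pi$ and $\pi'$ be the maps of Lemma \ref{retract} for $A$ and $A'$. Extending $\pi'|_A$ and $\pi|_{A'}$ linearly gives $WQ$-homomorphisms
\[
f:W\otimes A\to W\otimes A',\qquad f':W\otimes A'\to W\otimes A.
\]
Let $b$ be maximal with $S=A^{p^b}\neq1$, and put $S'=(A')^{p^b}$. Then $\F S=\{x^{p^b}\mid x\in R\}=\F S'$, and $S$ and $S'$ are elementary abelian. Bases of $S$ and of $S'$ give two bases of $I(S)/I(S)^2$. By Lemma \ref{retract}(ii), the restrictions of $f$ and $f'$ to $\F\otimes S$ and $\F\otimes S'$ are given by the Frobenius twists of the two base change matrices. These are mutually inverse, so $f'f$ is not nilpotent.

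By Fitting's lemma, $W\otimes A$ and $W\otimes A'$ have a common non-zero direct summand. As $\Z Q$-modules they are direct sums of copies of $A$ and of $A'$. By the Krull--Schmidt theorem we get $A\cong X\times A_0$ and $A'\cong X\times A_0'$ with $X\neq1$. Thus
\[
\F X\otimes\F A_0\cong\F X\otimes\F A_0'
\]
in the category of finite commutative $\F$-algebras with an action of $Q$.

The tensor product is the coproduct in this category, and $\F X$ has a morphism to every object, through its augmentation. Hence $\F A_0$ and $\F A'_0$ have equally many morphisms to any object $T$. Sort these by their images and use induction on $|T|$: they also have equally many surjections onto $T$. So each maps onto the other, and they are isomorphic. By induction $A_0\cong A_0'$.
\end{proof}

\begin{prop}\label{graded}
If $A\trianglelefteq G$ is abelian, then every $A$-homogeneous group basis $H$ of $B$ is isomorphic to $G$.
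\end{prop}
\begin{proof}
Choose $\F\subset k$ with $H\subseteq\F G$. Put $R=\F A$, $Q=G/A$ and $A'=H\cap R$. Then $A'$ is a group basis of $R$, and $H/A'\cong Q$. Elements of $G$ and $H$ of the same degree differ by a unit of $R$. So $G$ and $H$ induce the same action of $Q$ on $R$. For the same reason, their extension classes $e\in H^2(Q,A)$ and $e'\in H^2(Q,A')$ have the same image in $H^2(Q,R^\times)$.

Choose a $\Z_p$-linear map $W\to\Z_p$ sending $1$ to $1$. Composing it with the maps of Lemma \ref{retract} gives $Q$-equivariant retractions $R^\times\to A$ and $R^\times\to A'$. They restrict to $Q$-homomorphisms $f:A\to A'$ and $f':A'\to A$ with $f_*e=e'$ and $f'_*e'=e$.

Choose $n\geq1$ such that $(f'f)^n$ and $(ff')^n$ are idempotent. Let $A=A_1\times A_0$ and $A'=A'_1\times A'_0$ be the decompositions into their images and kernels. Then $f$ restricts to an isomorphism $A_1\to A_1'$. The classes $e$ and $e'$ are fixed by the idempotents, so they lie in the summands $H^2(Q,A_1)$ and $H^2(Q,A_1')$.

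By Lemma \ref{module} and the Krull--Schmidt theorem, $A_0\cong A_0'$. Combining such an isomorphism with $f|_{A_1}$ gives a $Q$-isomorphism $A\to A'$ which takes $e$ to $e'$. Hence $G\cong H$.
\end{proof}

\begin{thm}\label{crit}
Let $G$ be a finite $p$-group with an abelian normal subgroup $A$ such that every element of $G\setminus A$ is thick. Then $G$ is determined.
\end{thm}
\begin{proof}
By Proposition \ref{rigid} and Theorem \ref{homog}, every group basis of $B$ is isomorphic to an $A$-homogeneous one. Now apply Proposition \ref{graded} and Remark \ref{field}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In (i), the elements $g$ with $[g,G]$ cyclic generate an abelian normal subgroup $A$. If $g\notin A$, then $[g,G]$ contains a central four-group, and $g[g,G]=g^G$. So $g$ is thick, by case (b) of Definition \ref{thick} with $m=2$. In (ii) the elements outside $A$ are thick by case (a) with $m=2$.
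\end{proof}

\begin{remark}
For any $2$-group $Q$, the regular wreath product $(C_2\times C_2)\wr Q$ satisfies (ii), with $A$ the base group. So every finite $2$-group, including those of \cite{GMR}, is a retract of a determined $2$-group.
\end{remark}

\section{Generic $p$-Groups and Their Blocks}

\subsection{Generalities}

Let $F$ be the free group on $d$ generators, with lower $p$-series $F_1=F$, $F_{i+1}=F_i^p[F_i,F]$. One has $[F_i,F_j]\leq F_{i+j}$, so $\bigoplus F_i/F_{i+1}$ is a graded Lie ring. Put $d_i=\dim F_i/F_{i+1}$ and $V=F_n/F_{n+1}$. For a subspace $U\leq V$ let $G_U=(F/F_{n+1})/U$. Let $L_j$ be the space of Lie elements of degree $j$ in the free associative algebra $\F_p\langle X_1,\dots,X_d\rangle$. We use the following facts.

\begin{thm}[{see \cite[Section 3]{HM}}]\label{free}
There are linear embeddings $\iota:F_i/F_{i+1}\to\F_p\langle X_1,\dots,X_d\rangle$, whose values have no constant term, such that $\iota(F/F_2)=L_1$ and $\iota([g,y])=[\iota(g),\iota(y)]$ for $g\in F_i$ and $y\in F_1$. The $p$-th power map induces a map $F_i/F_{i+1}\to F_{i+1}/F_{i+2}$ sending non-zero elements to non-zero elements. Moreover $d_i=\sum_{j\leq i}\dim L_j$.
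\end{thm}

By the Jacobi identity, the formula for $\iota([g,y])$ holds for all $y\in\gamma_j(F)$, where $y$ is read in $F_j/F_{j+1}$. These elements $y$ map onto $L_j$. By Witt's formula, $\dim L_j\sim d^j/j$ as $d\to\infty$ or $j\to\infty$. Hence $d_{n-1}/d_n$ tends to $0$ in the first of the limits \eqref{limits}, and to $1/d$ in the second.

\begin{thm}[{Helleloid, Martin \cite[Theorems 1.1--1.4]{HM}}]\label{hm}
We have $G_U\cong G_{U'}$ if and only if $U$ and $U'$ lie in the same orbit of $\GL_d(\F_p)$. In both limits \eqref{limits}, the product $|\mathcal P(d,n)|\cdot|\GL_d(\F_p)|$ is asymptotic to the number of subspaces of $V$. For almost all $p$-groups, the automorphism group is a $p$-group.
\end{thm}

\subsection{Counting}

Put $m=\max(p,n)$ and $r=2m$. Then $r(p-1)^2\geq pm$.

\begin{defi}
A subspace $U\leq V$ is \emph{good} if the following hold for all $i<n$ and all $g\in F_i\setminus F_{i+1}$.
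\begin{enumerate}
\item[(i)] The image of $g^{p^{n-i}}$ in $V/U$ is non-zero.
\item[(ii)] If $i\leq n/2$, then the image of $[g,F_{n-i}]$ in $V/U$ has dimension at least $r$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{count}
Almost all $p$-groups are isomorphic to $G_U$ for a good subspace $U$.
\end{lemma}
\begin{proof}
Every orbit of $\GL_d(\F_p)$ has at most $|\GL_d(\F_p)|$ elements. By Theorem \ref{hm} it is therefore enough to show that the proportion of good subspaces tends to $1$.

Let $g\in F_i\setminus F_{i+1}$ with $i\leq n/2$, and put $j=n-i$. Let $u$ be the homogeneous component of $\iota(g)$ of highest degree. If $0\neq v\in L_j$ commutes with $\iota(g)$, then it commutes with $u$. The lexicographically leading words of $u$ and $v$ then commute, so they are powers of a common word. This determines the leading word of $v$. Hence the centralizer of $\iota(g)$ in $L_j$ has dimension at most one, and the image of $[g,F_j]$ in $V$ has dimension at least $\dim L_j-1$. As $j\geq n/2$, this is eventually at least $r$ in both limits, for all such $i$.

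For each coset $gF_{i+1}$ choose an $r$-dimensional subspace of that image. Let $\Xi\subseteq V\setminus\{0\}$ consist of the non-zero vectors in all these subspaces, together with the images of all the elements $g^{p^{n-i}}$ occurring in (i). Every subspace disjoint from $\Xi$ is good, and
\[
|\Xi|\leq n\,p^{d_{n-1}+r+1}.
\]

The number of $a$-dimensional subspaces of $\F_p^s$ lies between $p^{a(s-a)}$ and $4p^{a(s-a)}$. So $V$ has at least $p^{(d_n^2-1)/4}$ subspaces, and at most $4d_n\,p^{(d_n-1)^2/4}$ of them contain a given non-zero vector. The proportion of subspaces meeting $\Xi$ is thus at most
\[
4n\,d_n\,p^{\,d_{n-1}+r+3/2-d_n/2}.
\]
In both limits $d_{n-1}/d_n$ tends to a number at most $1/5$, while $r/d_n$ tends to $0$. So this bound tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $G=G_U$ with $U$ good, and let $A$ be the image of $F_h$, where $h=\lfloor n/2\rfloor+1$. This is a normal subgroup, and it is abelian because $2h>n$.

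An element $g\in G\setminus A$ comes from $F_i\setminus F_{i+1}$ for some $i\leq n/2$. The map $y\mapsto[g,y]$ is a homomorphism from $F_{n-i}$ to the central elementary abelian subgroup $V/U$ of $G$. Its image contains a subgroup $E$ of rank $r$, and then $gE\subseteq g^G$. The class of $G$ is at most $m$, so $g$ is thick. Now apply Theorem \ref{crit} and Lemma \ref{count}.
\end{proof}

\subsection{Lifts of Blocks}

We need three known results.
\begin{enumerate}
\item[(a)] A nilpotent block over $\OO$ with defect group $D$ is Morita equivalent to $\OO D$ (Puig \cite{Pui}).
\item[(b)] A finite-dimensional algebra which is derived equivalent to a local algebra is Morita equivalent to it (see \cite{RZ}).
\item[(c)] A block over an algebraically closed field of characteristic $p$ which is Morita equivalent to the group algebra of a finite $p$-group is nilpotent (Zhang and Zhou \cite{ZZ}).
\end{enumerate}
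The third is from a recent preprint. It is used only to avoid assuming that $\Gamma$ is nilpotent.

\begin{corollary}\label{nilp}
Let $\Lambda$ be a nilpotent block over $\OO$ whose defect group $D$ is determined. Let $\Gamma$ be a block over $\OO$ whose reduction is derived equivalent to that of $\Lambda$. Then $\Gamma$ is Morita equivalent to $\Lambda$ and has defect group isomorphic to $D$.
\end{corollary}
\begin{proof}
Let $K$ be the residue field of $\OO$, and let $H$ be a defect group of $\Gamma$. By (a) and (b), $K\otimes\Gamma$ is Morita equivalent to $KD$. By (c) and (a), $\Gamma$ is Morita equivalent to $\OO H$. The basic algebras $KD$ and $KH$ are thus isomorphic, so $D\cong H$.
\end{proof}

That a typical $p$-group forces nilpotency is an idea of Henn and Priddy \cite{HP}. In our setting it has a short proof.

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, Theorem \ref{hm} and Lemma \ref{count}, we may assume that $D=G_U$ with $U$ good, that $D$ is determined, and that $\Aut(D)$ is a $p$-group. In view of Corollary \ref{nilp} it suffices to show that the fusion system $\mathcal F$ of $\Lambda$ is that of $D$ itself.

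By condition (i) for $U$, the image $D_i$ of $F_i$ in $D$ equals $\{g\mid g^{p^{n+1-i}}=1\}$. Let $P\leq D$ be $\mathcal F$-centric and $\mathcal F$-radical. The subgroups $P\cap D_i$ are characteristic in $P$, and $N_D(P)$ acts trivially on their successive quotients. The automorphisms with this last property form a normal $p$-subgroup of $\Aut(P)$. Hence
\[
\Aut_D(P)\leq O_p(\Aut_{\mathcal F}(P))=\operatorname{Inn}(P).
\]
So $N_D(P)=P\,C_D(P)=P$, which forces $P=D$. By Alperin's fusion theorem, $\mathcal F$ is generated by $\Aut_{\mathcal F}(D)$. This is a $p$-group with Sylow $p$-subgroup $\operatorname{Inn}(D)$, so it equals $\operatorname{Inn}(D)$. Thus $\Lambda$ is nilpotent.
\end{proof}

\end{document}
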